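\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools,microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\eqk}{\mathrel{\overset{k}{\sim}}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title[The coefficient problem in $H^p$]
{The extremal functions for Taylor coefficients in $H^p$, $0<p<1$}
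\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C(k,p)$ be the norm of the $k$th Taylor coefficient as a functional on
the Hardy space $H^p$, $0<p<1$. We identify its extremal functions for all
$k$ and $p$. Up to the symmetries of the problem there is exactly one, and
it is also the only local maximum. It equals $P^{2/p}$, where the polynomial
$P$ is singled out by $k$ quadratic equations and a count of zeros. This
determines $C(k,p)$ and shows that it is real-analytic in $p$. Previously the
problem had been solved for $k\le2$ and for $(k,p)=(3,2/3)$. The proof factors
the first-order conditions, eliminates the fractional power from them, and
continues the resulting system in $p$. It uses no machine computation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We prove that the Taylor coefficient problem in $H^p$, $0<p<1$, has a unique
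extremal function up to rotation, and we characterize that function by a
finite algebraic system. The system comes from a Fej\'er--Riesz factorization
of the first-order conditions, as in Wikstr\"om's work on Krzy\.z's
conjecture~\cite{Wikstrom2026}. Our main task is to show that it is
nonsingular at every local maximum, and stays so as $p$ decreases.

Write $f(z)=\sum_{j\ge0}a_j(f)z^j$ for $f\in H^p$. For $k\ge1$ and $0<p<1$ put
\begin{equation}\label{eq:C}
C(k,p)=\sup_{f\in H^p\setminus\{0\}}\frac{\abs{a_k(f)}}{\norm f_p}.
\end{equation}
By Montel's theorem and Fatou's lemma the supremum is attained. A function
attaining it is \emph{extremal}. A \emph{local maximum} is a function that
maximizes the quotient in some $H^p$-neighbourhood of itself.

\begin{problem}\label{prob}
Determine $C(k,p)$ and the extremal functions. In particular, is the extremal
function unique up to $f(z)\mapsto cf(\lambda z)$, where $c\neq0$ and
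$\abs\lambda=1$?
\end{problem}

For $p\ge1$ the supremum is $1$, and for $p=1$ uniqueness fails. For $p<1$
the unit ball is not convex, and $C(k,p)$ grows like $k^{1/p-1}$ by a
theorem of Hardy and Littlewood \cite{HL1932}, \cite[Ch.~6]{Duren1970}.
Bondarenko, Brevig, Saksman and Seip \cite{BBSS2019} showed that
\[
C(1,p)=\sqrt{2/p}\,(1-p/2)^{1/p-1/2}.
\]
Brevig and Saksman \cite{BS2020} proved that $C(2,p)=C(1,p)^2$, computed
$C(3,2/3)$, and found the extremal functions in these cases. Suffridge
\cite{Suffridge1990} had treated $k\le2$ for zero-free functions. To our
knowledge, Problem~\ref{prob}, including the uniqueness question, was open for
all other pairs $(k,p)$.

\subsection{The polynomial reduction}
Brevig and Saksman reduced the problem to finitely many nonlinear systems, one
for each possible number of zeros of the extremal, and conjectured that there
are no zeros. Brevig and S{\o}vik \cite{BrevigSovik2026} have recently proved
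that extremals for linear functionals on $H^p$, $0<p<1$, are outer. Thus an
extremal is a multiple of $P^{2/p}$, where
\[
P(z)=1+P_1z+\dots+P_kz^k
\]
has no zeros in the unit disk $\D$. In Section~\ref{sec:first} we write the
first-order conditions as
\begin{equation}\label{eq:system}
\sum_{j=0}^{k-l}\Bigl(\frac{2j}p+l-k\Bigr)P_j\overline{P_{j+l}}=0
\qquad(l=0,\dots,k-1),
\end{equation}
with $P_0=1$. These equations do not suffice to identify the extremal. For
example, if $d$ divides $k$, substituting $z^d$ in a zero-free solution of
degree $k/d$ gives a zero-free solution of degree $k$.

\subsection{Results}
Our main result answers the uniqueness question.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $0<p<1$. Every local maximum of~\eqref{eq:C} is extremal, and
the extremal function is unique up to $f(z)\mapsto cf(\lambda z)$, where
$c\ne0$ and $\abs\lambda=1$.
\end{theorem}

\begin{theorem}\label{thm:char}
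Up to $P(z)\mapsto P(\lambda z)$, the system~\eqref{eq:system} has exactly one
solution such that $P$ has no zeros in $\D$ and $2zP'-pkP$ has exactly one
zero in $\overline\D$, counted with multiplicity. The extremal functions are
$cP(\lambda z)^{2/p}$, and
\begin{equation}\label{eq:value}
C(k,p)=\frac1{\abs{P_k}}\Bigl(\sum_{j=0}^k\abs{P_j}^2\Bigr)^{1-1/p}.
\end{equation}
The coefficients $P_j$ can be chosen real and real-analytic in $p\in(0,1)$.
\end{theorem}

\begin{corollary}\label{cor:three}
Put $\gamma=2/p-1$, let $y$ be the least positive root of
\begin{equation}\label{eq:cubic}
2(\gamma-2)y^3+3\gamma(5-\gamma)y^2-6\gamma(2\gamma-1)y-12\gamma^2,
\end{equation}
and put $x=\gamma^2+\gamma(\gamma-1)y/2$. Then, for all $0<p<1$,
\[
C(3,p)=\sqrt x\,\Bigl(1+\frac{1+y^2}x+\frac{\gamma^2y^2}{x^2}\Bigr)^{1-1/p}.
\]
\end{corollary}

For general $k$ we do not obtain a closed formula. The constant is determined
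through the algebraic description in Theorem~\ref{thm:char}.

\subsection{Why the system can be inverted}
Wikstr\"om \cite[\S\S4, 6]{Wikstrom2026}, building on
\cite{AglerMcCarthy2021}, factors a nonnegative trigonometric polynomial
attached to an extremal and takes logarithms. He then eliminates some of the
unknowns by local inversion, and treats the singular configurations
separately. We follow this plan, but replace his validated search by
continuation in $p$.

The singular configurations are detected by the rational function
$\phi=zf'/f-k$, which generates the rotations of $f$. The second-order
condition limits its zeros in the disk, by a count in the manner of Adamjan,
Arov and Kre\u\i n \cite{AAK1971}. A Schiffer variation
\cite{SchifferSpencer1954} then leaves just one. Zeros on the circle are the
main obstacle. For $p>1/2$ a convexity inequality excludes them. For
$p<2(\sqrt2-1)$ we find a differential expression in $\phi$ with nonnegative
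real part and at most one pole. It shows that such zeros cannot appear as $p$
decreases. The two ranges overlap, so each local maximum can be followed to
$p=0$, where the system becomes triangular. Frank and Lenzmann
\cite{FrankLenzmann2013} used this strategy of nondegeneracy and continuation
to prove uniqueness of fractional ground states.

Sections~\ref{sec:prelim}--\ref{sec:second} derive the variational conditions.
Sections~\ref{sec:interior} and~\ref{sec:boundary} treat the zeros of $\phi$,
and Section~\ref{sec:cont} carries out the continuation. The theorems are
proved in Section~\ref{sec:results}.

\subsection*{Tool and computational resource disclosure}
This paper was prepared by an AI model. No computer calculation was used, and
none is needed to check the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Fix $k\ge1$, and put
\[
m=2/p,\qquad\gamma=m-1>1,\qquad\delta=\gamma-1>0.
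\]
The symbol $\int$ denotes the mean over the unit circle $\T$. Let $\OO$ be the
functions holomorphic near $\overline\D$, and $\PP_k$ the polynomials of degree
at most $k$. For $r\in\PP_k$ put $r^*(z)=z^k\overline{r(1/\bar z)}$. We write
$F_1\eqk F_2$ when $F_1-F_2=O(z^{k+1})$ at the origin.

Let $D=z\,d/dz$, which acts on smooth functions on $\T$ as $-i\partial_\theta$.
Let $\abs D$ multiply the $j$th Fourier coefficient by $\abs j$. Thus
$\abs D=D$ on $\OO$, and
\[
\abs Du(\zeta)=\mathrm{p.v.}\int\frac{2(u(\zeta)-u(z))}{\abs{z-\zeta}^2}.
\]
In particular, for smooth $u$,
\begin{equation}\label{eq:hopf}
u\ge0,\quad u\not\equiv0,\quad u(\zeta)=0
\quad\Longrightarrow\quad\abs Du(\zeta)<0.
\end{equation}

\subsection{Structure of local maxima}
The next lemma is a local form of the result of Brevig and S{\o}vik quoted
above. We include a proof, which uses the variation of de Leeuw and Rudin
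\cite{deLeeuwRudin1958}.

\begin{lemma}\label{lem:outer}
A local maximum $f$ is outer, and $a_k(f)\ne0$.
\end{lemma}

\begin{proof}
If $a_k(f)=0$, add a small multiple of $z^k$. If $f$ has a nonconstant inner
factor $I$, let $t=\Real I-c$ on $\T$, with $c\in\R$ chosen so that
$\int\abs f^pt=0$. Then $ft\in H^p$, and strict concavity gives
$\norm{f(1+\varepsilon t)}_p<\norm f_p$ for small real $\varepsilon\ne0$. For
one of the two signs of $\varepsilon$ we have
$\abs{a_k(f(1+\varepsilon t))}\ge\abs{a_k(f)}$, a contradiction.
\end{proof}

\subsection{Symmetries}
Since $p\ne1$, a constant multiple of a local maximum satisfies
$a_k(f)=\norm f_p^p$. Replacing $f(z)$ by $\lambda^{-k}f(\lambda z)$, we can
also arrange that $f(0)>0$. We then call $f$ \emph{normalized}. The rotations
$f(\lambda z)$ with $\lambda^k=1$ preserve this normalization.

\section{First-order conditions}\label{sec:first}

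Call $r\in\PP_k$ \emph{stationary} (for $\gamma$) if $r(0)>0$, $r$ has no zeros
in $\D$, and
\begin{equation}\label{eq:stat}
r^\gamma\eqk r^*.
\end{equation}
Powers and logarithms of $r$ are taken real at the origin. For stationary $r$
we always write
\[
f=r^m,\qquad h=z^{-k}rr^*=H^\#+N+H,\qquad\phi=m\frac{Dr}r-k.
\]
Here $H$ is a polynomial with $H(0)=0$, $H^\#(z)=\overline{H(1/\bar z)}$, and
$N=\norm r_2^2$. On $\T$ we have $h=\abs r^2=\abs f^p$. Since $f\eqk z^kh$,
\begin{equation}\label{eq:repr}
a_k(f\chi)=\int h\chi\qquad(\chi\in\OO).
\end{equation}
In particular $a_k(f)=\norm f_p^p=N$.

The following proposition is the counterpart of the factorization in
\cite[\S4]{Wikstrom2026}. For extremals, equation~\eqref{eq:stat} is in essence
the zero-free case of the equations in \cite{BS2020}.

\begin{proposition}\label{prop:first}
\begin{enumerate}
\item[(a)] A normalized local maximum equals $r^m$ for a stationary $r$.
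\item[(b)] A solution $P$ of~\eqref{eq:system} has $P_k\ne0$. The stationary
polynomials are exactly $r=P_k^{1/\delta}P$, where $P$ solves~\eqref{eq:system},
has no zeros in $\D$, and is rotated so that $P_k>0$. For such $r$, the quotient
$a_k(f)/\norm f_p$ equals the right side of~\eqref{eq:value}.
\item[(c)] If $r_n$ is stationary for $\gamma_n$ and $\gamma_n\to\gamma\in(1,\infty)$,
then a subsequence converges to a polynomial that is stationary for $\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: factorization.} Let $f$ be a normalized local maximum.
Differentiating the quotient along $fe^{\varepsilon\chi}$ and
$fe^{i\varepsilon\chi}$ gives $a_k(f\chi)=\int\abs f^p\chi$ for each polynomial
$\chi$. Hence the Fourier coefficient of $\abs f^p$ of index $-j$ is
$a_{k-j}(f)$ for $0\le j\le k$, and is zero for $j>k$. By the Fej\'er--Riesz
theorem, $\abs f^p=\abs r^2$ on $\T$, where $r\in\PP_k$ is zero-free in $\D$ and
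$r(0)>0$. As $f$ is outer, $f=r^m$. The coefficient identities say that
$f\eqk rr^*$, which proves (a).

\emph{Step 2: elimination.} If a solution of~\eqref{eq:system} had degree
$d<k$, the equation $l=d$ would read $(d-k)\overline{P_d}=0$. So $P_k\ne0$.
The left side of~\eqref{eq:system} is the coefficient of $z^{k-l}$ in
$\gamma P^*DP-PDP^*$. When $P_k\neq0$, the system therefore says that
$D\log(P^\gamma/P^*)\eqk0$, that is, $P^\gamma\eqk P^*/\overline{P_k}$.
Scaling gives the correspondence in (b). The quotient is $N^{1-1/p}$, with
$N=P_k^{2/\delta}\norm P_2^2$ and $1-1/p=-\delta/2$.

\emph{Step 3: compactness.} The polynomials in $\PP_k$ with $P(0)=1$ and no
zeros in $\D$ form a compact set, and~\eqref{eq:system} passes to the limit.
So (c) follows from (b).
\end{proof}

\begin{lemma}\label{lem:W}
A stationary $r$ has no zeros on $\T$. The function $W=m(h\phi-Dh)$ equals
$m\delta\,DH$, and on $\T$
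\begin{equation}\label{eq:W}
mDh=h(\phi-\bar\phi),\qquad
W=h(\gamma\phi+\bar\phi)=\frac{m\delta}2\bigl(Dh+\abs Dh\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $z^kW=m(\gamma r^*Dr-rDr^*)\eqk0$, so $W$ is a polynomial with
$W(0)=0$. Off the zeros of $r$, the first two identities in~\eqref{eq:W} follow
from $h=r\bar r$. They show that $W$ and $m\delta\,DH$ have the same imaginary
part on $\T$, so these polynomials are equal. This gives the third identity.
At a zero of $r$ on $\T$, both $r$ and $r^*$ vanish, and hence so does $W$.
Then $\abs Dh=0$ there, contrary to~\eqref{eq:hopf}.
\end{proof}

Thus $\phi\in\OO$, and $\phi(0)=-k$. The rational function
\[
G=W/\phi\qquad\text{satisfies}\qquad G=h(\gamma+\bar\phi/\phi)\quad\text{on }\T.
\]
So $G$ has no poles on $\T$, and $\Real G>0$ there. It therefore has equally
many zeros and poles in $\D$. Let $\nu$ be this number. Since $G(0)=0$, we have
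$\nu\ge1$, and $\phi$ has a zero in $\D$. We call $r$ \emph{simple} if $\phi$
has exactly one zero in $\overline\D$, counted with multiplicity. This is the
condition on $2zP'-pkP$ in Theorem~\ref{thm:char}.

\section{Higher-order conditions}\label{sec:second}

\subsection{The second variation}
For stationary $r$, define a real symmetric form on $\OO$ by
\[
Q(\psi,\chi)=\Real\int h(\bar\psi-\gamma\psi)\chi,\qquad Q(\psi)=Q(\psi,\psi).
\]
Let $\KK$ be its kernel. We say that a rational function is \emph{real} if it
is real on $\T$.

\begin{lemma}\label{lem:kernel}
The elements of $\KK$ are the functions $it\phi$, where $t$ is a real rational
function such that $t\phi$ and $tW/z$ belong to $\OO$. They satisfy
$\int h\psi=0$.
\end{lemma}

\begin{proof}
Put $Y=h(\gamma\psi-\bar\psi)$ on $\T$. Then $\psi\in\KK$ if and only if
$Y\in z\OO$. In that case $W\psi-Y\phi=2h\Real(\bar\phi\psi)$ is real on $\T$
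and lies in $z\OO$, so it vanishes. Hence $t=\psi/(i\phi)$ is real on $\T$, and
is rational by reflection. Whenever $\psi=it\phi$ with $t$ real,
\eqref{eq:W} gives
\begin{equation}\label{eq:Y}
Y=itW=G\psi.
\end{equation}
This proves the description of $\KK$. Finally, $\int Y=0$ forces $\int h\psi=0$,
because $\gamma>1$.
\end{proof}

\begin{lemma}\label{lem:second}
If $r^m$ is a local maximum, then $\nu=1$, and $\Real\int h\psi^3=0$ for all
$\psi\in\KK$.
\end{lemma}

\begin{proof}
Let $\psi\in\OO$ with $\int h\psi=0$. By~\eqref{eq:repr}, the logarithm of the
quotient at $f(1+\varepsilon\psi)^m$ exceeds its value at $f$ by
\[
-\frac m{2N}Q(\psi)\,\varepsilon^2
+\frac1N\binom m3\Bigl(\Real\int h\psi^3\Bigr)\varepsilon^3+O(\varepsilon^4).
\]
This gives the second assertion, and also $Q(\psi)\ge0$. For real $c$ we have
$Q(\psi+ic)=Q(\psi)+mNc^2$. Hence $Q\ge0$ on the real hyperplane
$\Real\int h\psi=0$.

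Now let $\tau$ range over the rational functions that vanish at $\infty$ and
have poles only at the zeros of $\phi$ in $\D$, of order at most the
multiplicity of the zero. Put $t(z)=\tau(z)+\overline{\tau(1/\bar z)}$ and
$\psi=it\phi\in\OO$. By~\eqref{eq:Y},
\[
Q(\psi)=-\Real\int G\psi^2=-\Real\sum\operatorname{Res}\bigl(G\psi^2/z\bigr),
\]
where the sum is over the poles of $G$ in $\D$. The jets of $\psi$ modulo
$\phi$ at the zeros of $\phi$ in $\D$ depend complex-linearly and bijectively on
$\tau$. The sum of residues is a complex quadratic form of rank $\nu$ in these
jets. So $Q$ is negative definite on a real subspace of dimension $\nu$, and
$\nu\le1$.
\end{proof}

\subsection{Two differential identities}
Put $X=mDG-\phi G$, and define
\begin{align*}
Z_3&=\phi^2X+\delta\phi^3G,\\
Z_4&=m\phi(\phi\,DX-X\,D\phi)-2\phi^3X+\delta\phi^2X^2/G.
\end{align*}
Since $\phi^2DG=\phi\,DW-W\,D\phi$, we have $Z_3\in z\OO$.

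\begin{lemma}\label{lem:ident}
On $\T$ we have $\Imag Z_3=\gamma\delta\,h\Imag\phi^3$. If $\gamma>\sqrt2$, then
$\Real Z_4>0$ at every point of $\T$ where $\phi\ne0$.
\end{lemma}

\begin{proof}
Off the zeros of $\phi$, write $\phi=\rho\omega$ with $\rho>0$ and
$\omega=e^{i\vartheta}$. Put
\[
\partial=\frac m\phi D,\qquad c=\cos\vartheta,\qquad
x=\frac m\rho\,\partial_\theta\vartheta,\qquad y=x+c.
\]
Then $\partial h=h(1-\bar\omega^2)$ by~\eqref{eq:W}, and
$\partial\bar\omega=-x\bar\omega^2$. Also $\omega\,\partial y$ is purely
imaginary. From $G=h(\gamma+\bar\omega^2)$ and $1+\bar\omega^2=2c\bar\omega$ we get
\[
X/\phi=(\partial-1)G=-h(\delta\bar\omega^2+2y\bar\omega^3).
\]
Hence $Z_3=h\rho^3(\gamma\delta\omega^3-2y)$, which is the first assertion.

Next, $Z_4=\phi^4\bigl[(\partial-2)(\partial-1)G+\delta((\partial-1)G)^2/G\bigr]$.
The two terms are given by
\begin{align*}
\frac{\omega^4}h(\partial-2)(\partial-1)G
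&=2\delta y\omega+2y(2c+3x)-2\omega\,\partial y,\\
\frac{\omega^4}h\frac{((\partial-1)G)^2}G
&=\frac{(\delta\omega+2y)^2}{1+\gamma\omega^2}
=\gamma+\bar\omega^2+4x\bar\omega+\frac{4x^2}{1+\gamma\omega^2}.
\end{align*}
With $\Delta=\abs{1+\gamma\omega^2}^2=\delta^2+4\gamma c^2$, their real parts are
\[
6x^2+(2m+6)cx+2mc^2\qquad\text{and}\qquad
\delta+2c^2+4cx+4x^2\,\frac{2\gamma c^2-\delta}\Delta.
\]
Adding $\delta$ times the second to the first, and completing the square, gives
\[
\frac{\Delta\Real Z_4}{h\rho^4}
=\bigl(\Delta+(3\gamma+2)cx\bigr)^2+\bigl(2\delta^2-(\gamma-2)^2c^2\bigr)x^2.
\]
This is positive, because $2\delta^2-(\gamma-2)^2=\gamma^2-2>0$.
\end{proof}

For $\psi_j=it_j\phi\in\KK$, the first identity gives
\begin{equation}\label{eq:trilinear}
\gamma\delta\Real\int h\psi_1\psi_2\psi_3=\int\Imag(t_1t_2t_3Z_3).
\end{equation}

\section{Zeros in the disk}\label{sec:interior}

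\begin{proposition}\label{prop:interior}
If $r^m$ is a local maximum, then $\phi$ has exactly one zero in $\D$, counted
with multiplicity.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:second}, $G$ has a single pole in $\D$, and it is simple. We
show that $\phi$ has a simple zero there, and no other zero in $\D$.

\emph{Step 1: the pole of $G$.} Suppose that $\phi$ vanishes to order $n\ge2$
at the pole $a$. Then $W$ vanishes there to order $n-1$, and $Z_3$ to order
exactly $2n-2$. Every real rational $t$ with poles only at $a$ and $1/\bar a$,
of order at most $n-1$, gives an element $it\phi$ of $\KK$. By
Lemma~\ref{lem:second} and polarization, \eqref{eq:trilinear} vanishes for any
three such functions. Choose them with poles of orders $n-1$, $n-1$ and $1$.
The only pole of $t_1t_2t_3Z_3/z$ in $\overline\D$ is then a simple one at $a$.
A suitable leading coefficient of $t_3$ makes the residue nonreal, which is a
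contradiction.

\emph{Step 2: expansions at another zero.} Suppose now that $\phi(a)=0$ at a
point $a\in\D$ where $G$ is holomorphic. Note that $a\ne0$. Put
\[
\Gamma=z^{-k}f,\qquad w=N+2H,\qquad B=p(\Gamma-h)-(1-p)w.
\]
Since $\Gamma-h\in z\OO$, both $w$ and $B$ lie in $\OO$. On $\T$,
\begin{equation}\label{eq:realparts}
\Real w=\abs\Gamma^p,\qquad\Real B=p\Real\Gamma-\abs\Gamma^p.
\end{equation}
From $D\Gamma=\phi\Gamma$ and Lemma~\ref{lem:W} we obtain
\begin{equation}\label{eq:forms}
G=m\Bigl(h-\Gamma\frac{dh}{d\Gamma}\Bigr),\qquad
dw=\frac{2G}{m\delta}\,\frac{d\Gamma}\Gamma,\qquad
dB=p\Bigl(1-\frac h\Gamma\Bigr)d\Gamma.
\end{equation}
Choose a local coordinate $s$ at $a$ such that $\Gamma=\Gamma(a)+s^n$, where
$n\ge2$. Let $e(F)$ denote the least exponent that occurs in the expansion of
$F$ in $s$ and is not divisible by $n$.

We claim that $j=e(h)$ is finite. Otherwise $h$ and $w$ are functions of $s^n$,
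and so are $H$ and $H^\#$. By L\"uroth's theorem, $\C(H,H^\#)=\C(R)$ for some
rational function $R$. The only pole of $H$ is $\infty$, and the only pole of
$H^\#$ is $0$. Hence $R$ is totally ramified at both points, and we may take
$R=z^d$. Then $z^d$ is a function of $s^n$, which is impossible since $a\ne0$.

By~\eqref{eq:forms}, $e(G)=j-n$. As $G$ is holomorphic at $a$, it follows that
\begin{equation}\label{eq:exponents}
j>n,\qquad e(w)=j,\qquad e(B)=j+n.
\end{equation}

\emph{Step 3: a Schiffer variation.} Fix a small $\rho>0$. For small complex
$\varepsilon$, the map $s=\xi(1+\varepsilon/\xi)^{1/n}$ is univalent near
$\abs\xi=\rho$. Remove from $\D$ the interior of the image of this circle, and
use the map to glue in the disk $\abs\xi\le\rho$. The result is a simply
connected Riemann surface with boundary $\T$. The function $\Gamma$ extends
over the new disk as $\Gamma(a)+\xi^n+\varepsilon\xi^{n-1}$.

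Let $\eta_\varepsilon$ map this surface conformally onto $\D$, fixing $0$ and
$1$. The surface is a quasiconformal deformation of $\D$ with dilatation
$O(\varepsilon)$, supported in a fixed annulus about $a$. Hence, as
$\varepsilon\to0$, we have $\eta_\varepsilon\to z$ uniformly on $\T$. On the new
disk $d\eta_\varepsilon/\eta_\varepsilon=\Lambda_\varepsilon(\xi)\,d\xi$, where
the holomorphic functions $\Lambda_\varepsilon$ converge uniformly to a limit
that does not vanish at $0$. The functions
\[
f_\varepsilon=z^k\cdot(\Gamma\circ\eta_\varepsilon^{-1})
\]
are holomorphic in $\D$ and converge uniformly to $f$.

For $F\in\OO$, Cauchy's theorem gives
\[
\int F\circ\eta_\varepsilon^{-1}
=\frac1{2\pi i}\oint_\T F\,\frac{d\eta_\varepsilon}{\eta_\varepsilon}
=F(0)+\frac1{2\pi i}\oint_{\abs\xi=\rho}F\,\Lambda_\varepsilon(\xi)\,d\xi.
\]
Expand $F$ in powers of $s$, and insert
$s^l=\sum_\mu\binom{l/n}\mu\varepsilon^\mu\xi^{l-\mu}$. Only the terms with
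$\mu>l$ contribute. For these, the binomial coefficient vanishes exactly when
$n$ divides $l$. Consequently, if $e(F)$ is finite,
\begin{equation}\label{eq:schiffer}
\int F\circ\eta_\varepsilon^{-1}=F(0)+(c_F+o(1))\,\varepsilon^{e(F)+1},
\qquad c_F\ne0.
\end{equation}

\emph{Step 4: comparison.} Put $U=\norm{f_\varepsilon}_p^p-N$. By
\eqref{eq:realparts}, \eqref{eq:exponents} and~\eqref{eq:schiffer}, we have
$U=O(\abs\varepsilon^{j+1})$ and
\[
p\Real a_k(f_\varepsilon)-\norm{f_\varepsilon}_p^p
=(p-1)N+\Real\bigl((c_B+o(1))\,\varepsilon^{j+n+1}\bigr).
\]
Local maximality gives $\Real a_k(f_\varepsilon)\le N(1+U/N)^{1/p}$. So the left
side is at most $(p-1)N+O(\abs\varepsilon^{2j+2})$. Since $2j+2>j+n+1$, this
fails when $c_B\varepsilon^{j+n+1}$ is small and positive.
\end{proof}

\section{Zeros on the circle}\label{sec:boundary}

\begin{lemma}\label{lem:small}
If $r$ is stationary and $\gamma<3$, then $\phi$ has no zeros on $\T$.
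\end{lemma}

\begin{proof}
Put $\Gamma=z^{-k}f$ and $F=h^2/\Gamma$. Then
$F-h=(h-\Gamma)\,r^*/r^\gamma\in\OO$. Suppose that $\phi(\zeta)=0$ with
$\zeta\in\T$. By~\eqref{eq:W}, the functions $Dh$ and $\abs Dh$ vanish at
$\zeta$. So do $D\Gamma$ and $DF$, and therefore
\[
\abs DF(\zeta)=\abs Dh(\zeta)+D(F-h)(\zeta)=0.
\]
On $\T$ we have $\abs F=h^\beta$, where $\beta=2-m/2\in(0,1)$. By the
arithmetic--geometric mean inequality,
\[
u=\beta\frac h{h(\zeta)}+1-\beta-\Real\frac F{F(\zeta)}
\]
is nonnegative, and is positive wherever $h\ne h(\zeta)$. But
$u(\zeta)=\abs Du(\zeta)=0$ and $h$ is not constant, contrary to~\eqref{eq:hopf}.
\end{proof}

For a zero $\zeta\in\T$ of $\phi$, put
\[
t_\zeta=i\,\frac{\zeta+z}{\zeta-z},\qquad\chi_\zeta=it_\zeta\phi.
\]
Since $W=G\phi$ also vanishes at $\zeta$, we have $\chi_\zeta\in\KK$. Moreover
$r\chi_\zeta\in\PP_k$ and $\chi_\zeta(0)=k$.

\begin{lemma}\label{lem:large}
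Let $r$ be stationary, with $\gamma>\sqrt2$ and $\nu=1$. Then every zero
$\zeta\in\T$ of $\phi$ is simple, and
\begin{equation}\label{eq:signs}
\Real\int h\chi_\zeta^3>0,\qquad\Real\int h\chi_\zeta\log r<0.
\end{equation}
If three such zeros are not all equal, then
$\Real\int h\chi_{\zeta_1}\chi_{\zeta_2}\chi_{\zeta_3}=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the values of $Z_4$.} In $\overline\D$, the function $G$ has a
simple zero at $0$, a simple pole at some $a\in\D$, and no other zeros or poles.
At $a$, the function $X$ has a double pole and $\phi$ vanishes. Each term of
$Z_4$ therefore has at most a simple pole at $a$. There is no other pole in
$\overline\D$, and $Z_4(0)=0$. By Lemma~\ref{lem:ident}, $Z_4$ is nonconstant and
$\Real Z_4\ge0$ on $\T$. The argument principle shows that $Z_4$ takes each
value in the open left half-plane at most once in $\D$.

\emph{Step 2: the sign at $\zeta$.} All small values are already taken near the
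origin. Since $Z_4(\zeta)=0$, it follows that $\Real Z_4\ge0$ at the points of
$\D$ near $\zeta$. Hence $Z_4$ has a simple zero at $\zeta$, and
$DZ_4(\zeta)<0$. If $\phi$ vanishes to order $n$ at $\zeta$, then $Z_4$ vanishes
to order at least $2n-1$. So $n=1$, and
\[
\Theta:=X(\zeta)\,(D\phi(\zeta))^2=-\frac1mDZ_4(\zeta)>0.
\]

\emph{Step 3: the cubic terms.} The function $Z_3\in z\OO$ vanishes at least
twice at each zero of $\phi$ on $\T$. So~\eqref{eq:trilinear} gives the last
assertion. As $z\to\zeta$ we have $t_\zeta\phi\to-2iD\phi(\zeta)$, and hence
$t_\zeta^2Z_3\to-4\Theta$. Thus
\[
t_\zeta^3Z_3=-4\Theta\,t_\zeta+F,\qquad F\in\OO,\quad F(0)=4i\Theta.
\]
The first term is real on $\T$, so~\eqref{eq:trilinear} gives
$\gamma\delta\Real\int h\chi_\zeta^3=4\Theta>0$.

\emph{Step 4: the logarithmic term.} Put $\kappa=\Real\int h\chi_\zeta\log r$.
Since $Q(\chi_\zeta,\log r)=0$, we have
$\Real\int h\bar\chi_\zeta\log r=\gamma\kappa$. Adding,
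\[
m\kappa=\int h\Real\chi_\zeta\,\log h=\int h\Real\chi_\zeta\,\log\frac h{h(\zeta)},
\]
where we used $\int h\chi_\zeta=0$. Write $z=\zeta e^{i\theta}$. Then
$t_\zeta=-\cot(\theta/2)$, and~\eqref{eq:W} gives
$h\Real\chi_\zeta=\frac m2t_\zeta\,\partial_\theta h$. The function
$\Omega=h\log(h/h(\zeta))-h+h(\zeta)$ is nonnegative, is not identically zero,
and vanishes at $\zeta$. Integration by parts yields
\[
\kappa=\frac12\int t_\zeta\,\partial_\theta\Omega
=-\frac14\int\frac\Omega{\sin^2(\theta/2)}<0.\qedhere
\]
\end{proof}

The last step is an instance of the pointwise convexity inequality of C\'ordoba
and C\'ordoba \cite{Cordoba2003}.

\begin{proposition}\label{prop:simple}
If $r^m$ is a local maximum, then $r$ is simple.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:interior}, it remains to exclude zeros of $\phi$ on
$\T$. For $\gamma<3$, use Lemma~\ref{lem:small}. For $\gamma>\sqrt2$, the first
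inequality in~\eqref{eq:signs} would contradict Lemma~\ref{lem:second}.
\end{proof}

\section{Continuation in the exponent}\label{sec:cont}

\subsection{Local inversion}
Let $r$ be stationary for $\gamma$, and put
\[
\VV=\{q/r:\ q\in\PP_k,\ q(0)\in\R\}.
\]
Consider $\tilde r=r(1+\psi)$ and $\tilde\gamma=\gamma+\sigma$, where
$\psi\in\VV$ and $\sigma\in\R$ are small. We claim that $\tilde r$ is stationary
for $\tilde\gamma$ if and only if
\begin{equation}\label{eq:local}
\Real\int h\chi\bigl(r^\sigma(1+\psi)^{\gamma+\sigma}-1-\bar\psi\bigr)=0
\qquad(\chi\in\VV).
\end{equation}
By~\eqref{eq:repr}, the left side equals $\Real a_k(Er\chi)$, where
$E=\tilde r^{\tilde\gamma}-\tilde r^*$. So~\eqref{eq:local} says that
$E\eqk icz^k$ for some real $c$. For every $\tilde r$, the number
$a_k\bigl(E\cdot((\tilde\gamma+1)D\tilde r-k\tilde r)\bigr)$ is real: the first
term of $E$ contributes $a_k((D-k)\tilde r^{\tilde\gamma+1})=0$, and the second
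contributes a real number. This forces $c=0$, and proves the claim.

Expanding~\eqref{eq:local} gives
\begin{equation}\label{eq:expansion}
Q(\psi,\chi)=\sigma\Real\int h\chi\log r+\binom\gamma2\Real\int h\chi\psi^2
+O\bigl(\norm\psi^3+\abs\sigma\norm\psi+\sigma^2\bigr).
\end{equation}
The kernel of the restriction of $Q$ to $\VV$ is $\KK\cap\VV$. Indeed, for
$\psi\in\VV$ the function $z^kh(\gamma\psi-\bar\psi)$ is a polynomial, so
$Q(\psi,\chi)$ depends only on the $k$-jet of $\chi$ at $0$. All such jets occur
in $\VV\oplus\R\,i\phi$, and $i\phi\in\KK$.

\begin{lemma}\label{lem:local}
Let $r$ be stationary for $\gamma$, and suppose that $\phi$ has exactly one zero
in $\D$.
\begin{enumerate}
\item[(a)] If $r$ is simple, then for each $\tilde\gamma$ near $\gamma$ there is
exactly one stationary polynomial near $r$. It is simple, and it depends
real-analytically on $\tilde\gamma$.
\item[(b)] If $r$ is not simple, then for $\tilde\gamma<\gamma$ near $\gamma$
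there is no stationary polynomial near $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $\nu=1$, and the zero of $\phi$ in $\D$ is the pole of $G$. So $\phi$ and
$W$ have no common zero in $\D$.

In case (a), Lemma~\ref{lem:kernel} gives $\KK=\R\,i\phi$. As $i\phi(0)=-ik$,
the form $Q$ is nondegenerate on $\VV$. The implicit function theorem applies
to~\eqref{eq:local}, and simplicity is an open condition.

In case (b), $\gamma\ge3$ by Lemma~\ref{lem:small}. By
Lemma~\ref{lem:large}, the zeros $\zeta_1,\dots,\zeta_n$ of $\phi$ on $\T$ are
simple. Hence $\KK\cap\VV$ has the basis $\chi_j=\chi_{\zeta_j}$,
$1\le j\le n$. The form $Q$ is nondegenerate on a complement of this space, so
a small solution of~\eqref{eq:expansion} satisfies
\[
\psi=\sum_j\varepsilon_j\chi_j+O(\abs\sigma+\abs\varepsilon^2),
\qquad\varepsilon\in\R^n.
\]
Take $\chi=\sum_j\chi_j$ in~\eqref{eq:expansion}. The left side vanishes, and so
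do the mixed cubic terms, by Lemma~\ref{lem:large}. We obtain
\[
\sigma\sum_j\Real\int h\chi_j\log r
+\binom\gamma2\sum_j\varepsilon_j^2\Real\int h\chi_j^3
=o(\abs\sigma+\abs\varepsilon^2).
\]
If $\sigma<0$, then~\eqref{eq:signs} bounds the left side below by a positive
multiple of $\abs\sigma+\abs\varepsilon^2$. This is impossible for small
solutions.
\end{proof}

\begin{proposition}\label{prop:branch}
A simple stationary polynomial for $\gamma_0$ lies on a real-analytic branch of
simple stationary polynomials over $[\gamma_0,\infty)$. Two such branches that
meet are equal.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local}(a) there is a maximal branch, over an interval
$[\gamma_0,\gamma_1)$, and the second assertion holds. Suppose that
$\gamma_1<\infty$. By Proposition~\ref{prop:first}(c), the branch accumulates at
a stationary polynomial $r$ for $\gamma_1$. By Hurwitz's theorem, its function
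$\phi$ has at most one zero in $\D$, and hence exactly one.
Lemma~\ref{lem:local}(b) shows that $r$ is simple. Then
Lemma~\ref{lem:local}(a) extends the branch beyond $\gamma_1$, a contradiction.
\end{proof}

\subsection{The limit \texorpdfstring{$p\to0$}{p to 0}}

\begin{lemma}\label{lem:limit}
For large $\gamma$, any two simple stationary polynomials differ by a rotation
$z\mapsto\lambda z$ with $\lambda^k=1$. One such rotation has positive
coefficients.
\end{lemma}

\begin{proof}
Let $r$ be simple and stationary along a sequence $\gamma\to\infty$. Put
$P=r/r(0)$, write $\log P=\sum_j\ell_jz^j$, and let
$L=\max_{j\le k}\abs{\gamma\ell_j}^{1/j}$. The nonconstant coefficients of the
polynomial $P(z/L)$ are $O(1/\gamma)$. If $L$ stayed bounded along a
subsequence, then $P_k$ would tend to $0$ while $1/P_k=a_k(P^\gamma)$ stayed
bounded. So $L\to\infty$.

Along a subsequence, $\gamma\log P(z/L)$ converges locally uniformly in $\C$ to
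a polynomial $\Pi$. We have $\Pi(0)=0$, and the largest coefficient of $\Pi$ has
modulus $1$. Also $\phi(z/L)\to D\Pi-k$. Since $\phi$ has only one zero in $\D$,
Hurwitz's theorem gives $\Pi=\omega z$ with $\abs\omega=1$. Therefore
$P(z/L)^\gamma\to e^{\omega z}$, and $P^\gamma\eqk P^*/P_k$ yields
\[
\overline{P_j}=\frac{a_{k-j}(P^\gamma)}{a_k(P^\gamma)}
=L^{-j}\Bigl(\frac{k!}{(k-j)!}\,\bar\omega^j+o(1)\Bigr).
\]
Comparing the case $j=1$ with $\gamma P_1/L\to\omega$ shows that
$L^2/\gamma\to k$. Rotate $P$ so that $P_1>0$, and put $v_j=\gamma^{j/2}P_j$.
Then
\begin{equation}\label{eq:v}
v_j\longrightarrow k^{-j/2}\,\frac{k!}{(k-j)!}.
\end{equation}
The limit does not depend on the subsequence, so~\eqref{eq:v} holds uniformly
over all simple stationary polynomials as $\gamma\to\infty$.

In the unknowns $v_1\in\R$ and $v_2,\dots,v_k\in\C$, the
system~\eqref{eq:system} reads
\[
\sum_{j=0}^{k-l}\bigl((\gamma+1)j+l-k\bigr)\gamma^{-j}v_j\overline{v_{j+l}}=0
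\qquad(0\le l<k).
\]
It is polynomial in $1/\gamma$, and the equation $l=0$ is real. At $1/\gamma=0$
it becomes $v_1\overline{v_{l+1}}=(k-l)\overline{v_l}$. This system is
triangular, and it is nonsingular at the point~\eqref{eq:v}. By the implicit
function theorem there is only one nearby solution for large $\gamma$. It is
real by symmetry, and positive by~\eqref{eq:v}. Finally, a rotation relating two
polynomials with $P_k>0$ has $\lambda^k=1$.
\end{proof}

\section{Results}\label{sec:results}

\subsection{The general case}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:char}]
Let $r_1$ and $r_2$ be simple stationary polynomials for the same $\gamma$.
Continue both by Proposition~\ref{prop:branch}. By Lemma~\ref{lem:limit}, the
second branch meets a rotation of the first, and so coincides with it. Thus
$r_2(z)=r_1(\lambda z)$ with $\lambda^k=1$.

By Propositions~\ref{prop:first}(a) and~\ref{prop:simple}, every normalized
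local maximum is $r^m$ for a simple stationary $r$. An extremal function exists
and is a local maximum. Hence the simple stationary polynomials form exactly one
rotation class, and their $m$th powers are extremal. This proves
Theorem~\ref{thm:main}. Proposition~\ref{prop:first}(b) translates the statement
into the characterization and the formula in Theorem~\ref{thm:char}.

For each $\gamma>1$, choose the rotation whose branch has positive coefficients
for large exponents. These choices form a single real-analytic branch over
$(1,\infty)$. By analyticity, its coefficients are real throughout.
\end{proof}

\subsection{The first three coefficients}
For $k=1$ and $k=2$, the system~\eqref{eq:system} gives
\[
P=1+\gamma^{-1/2}z\qquad\text{and}\qquad P=1+\sqrt{2/\gamma}\,z+z^2/\gamma.
\]
Formula~\eqref{eq:value} then recovers the values found in
\cite{BBSS2019,BS2020}.

\begin{proof}[Proof of Corollary~\ref{cor:three}]
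Write the real branch as $P=1+az+bz^2+cz^3$, where $c>0$. Put $y=a/c$ and
$x=c^{-2}$. The equations~\eqref{eq:system} are
\begin{gather*}
b=\gamma ac,\qquad 2a=(\gamma-1)ab+2\gamma bc,\\
(\gamma-2)a^2+(2\gamma-1)b^2+3\gamma c^2=3.
\end{gather*}
The analytic function $a$ is positive for large $\gamma$, so it may be cancelled
from the second equation. This gives $x=\gamma^2+\gamma(\gamma-1)y/2$, and the
third equation then says that $y$ is a root of~\eqref{eq:cubic}.

The cubic is negative at $0$, so $y>0$ along the whole branch. For $\gamma\ge2$
it has only one positive root, by Descartes' rule. For $1<\gamma\le2$ its value
at $3$ is $-75\gamma^2+207\gamma-108>0$, so the branch stays in $(0,3)$. For
$\gamma<2$ there are at most two positive roots, and one of them exceeds $3$.
Hence $y$ is always the least positive root. Now substitute
in~\eqref{eq:value}.
\end{proof}

At $p=2/3$ we get $y=1+\sqrt{33}/3$ and $C(3,2/3)=1.497\ldots$, in agreement
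with \cite{BS2020}.

\section{Related results and further directions}\label{sec:outlook}

Theorem~\ref{thm:main} contrasts with the Krzy\.z problem, where numerical
optimization finds many local maxima \cite{Wikstrom2026}. Here the solution
described in Theorem~\ref{thm:char} is nondegenerate modulo rotation for every
$p$. It can therefore be computed by following one nonsingular path from the
explicit point~\eqref{eq:v}.

We have not studied the dependence on $k$. In particular, our results do not
identify $\sup_kC(k,p)^{1/k}$, which governs the maximal size of the
coefficients in Hardy spaces of Dirichlet series \cite{BBSS2019}. Another
natural question is uniqueness when $f(0)$ is prescribed, as in the problem of
Brevig, Grepstad and Instanes \cite{BGI2023}. Rotation invariance survives in
that setting, but the constraint adds a multiplier to the first-order
conditions, and our zero count would have to be modified.

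\end{document}
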